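\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\mathrm{fin}}

\title{A Higman embedding theorem for Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the computable topological Polish groups without reference to algorithms. Call a Polish group finitely presented if it is defined, among all Polish groups, by finitely many equations and finitely many relations of the form $s^mt^nat^{-n}s^{-m}\to1$. For discrete groups this is the usual notion. We prove that a Polish group $G$ has a computable topological presentation if and only if $G^{\N}\rtimes S_\infty$ has a finite presentation that satisfies a Lipschitz condition and has a transposition among its generators. A version of Higman's embedding theorem for Polish groups follows, with a single universal host. We also show that $S_\infty$, the unitary group of $\ell^2$, the automorphism group of Lebesgue measure and the homeomorphism group of the Cantor space are finitely presented. Without the Lipschitz condition, the same criterion singles out the hyperarithmetical groups among the closed subgroups of $S_\infty$.
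\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A brief overview}
Higman~\cite{Hig} proved that a finitely generated group is recursively presented exactly when it is a subgroup of a finitely presented group. The theorem recovers an algorithmic notion from algebra alone, which is strong evidence that the notion is the right one.

For Polish groups the definitions of computability are much more recent~\cite{MeMo,KMN,MN}, and they have mostly been tested against other algorithmic definitions. Koh, Melnikov and Ng~\cite{KMN}, who point to Higman's theorem as a model for such work, studied the point-free notion of a \emph{computable topological group}. They proved that for abelian and for locally compact Polish groups it is equivalent to right-c.e.\ Polish presentability, and that for discrete groups it amounts to recursive presentability.

In this paper we prove a Higman-type theorem for this notion, with no restriction on the Polish group. The proof also shows that several classical `large' groups are finitely presented.

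\subsection{Notions of presentability}
A computable topological group has a countable base of non-empty open sets with respect to which intersection, multiplication and inversion are effective; see \S\ref{sec:ctg}. Every second countable $T_0$ \emph{space} has a computable topological presentation~\cite{HMN} (see also~\cite{BR}). Thus any obstruction to computability comes from the operations, and it is reasonable to look for an algebraic characterisation.

We must first say what a finitely presented Polish group is. Equations alone define only discrete groups, so some relation has to mention convergence. We will see that asking finitely many sequences to converge to $1$ still gives only discrete groups (Proposition~\ref{prop:single}). We therefore allow double limits, of one very restricted form.

\begin{definition}\label{def:fp}
A \emph{finite presentation} of a Polish group $P$ consists of a finite family $X$ of elements generating a dense subgroup of $P$, finitely many equations $r=1$, and finitely many \emph{limit relations}
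\begin{equation}\label{eq:limit}
\lim_{m,n\to\infty}s^mt^n\,a\,t^{-n}s^{-m}=1,
\end{equation}
where $r,s,t,a$ are words in $X$. We require that these hold in $P$, and that every solution of them in any Polish group $Q$ is the image of $X$ under a continuous homomorphism $P\to Q$.

The presentation is \emph{Lipschitz} if $P$ has a compatible left-invariant metric for which conjugation by each generator is bi-Lipschitz and each limit~\eqref{eq:limit} is attained with error $O(1/m+1/n)$.
\end{definition}

A finite presentation determines $P$ up to topological isomorphism. For a discrete group, both versions of the definition are equivalent to finite presentability in the usual sense (Proposition~\ref{prop:discrete}).

\subsection{Results}
For a Polish group $G$, let $W(G)=G^{\N}\rtimes S_\infty$ be the unrestricted permutational wreath product, with the product topology. Our main result is the following.

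\begin{theorem}\label{thm:main}
For an arbitrary Polish group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ has a computable topological presentation;
\item $W(G)$ has a Lipschitz finite presentation in which one of the generators is a transposition of $\N$.
\end{enumerate}
Moreover, in $(2)$ a single limit relation suffices.
\end{theorem}

Since $G$ is a closed subgroup of $W(G)$, we also obtain a statement in the shape of Higman's. As in the discrete case, one host group serves for all $G$.

\begin{theorem}\label{thm:higman}
There is a Polish group $\mathbb H$ with a Lipschitz finite presentation that has the following property. If $g_1,\dots,g_k$ generate a dense subgroup of a Polish group $G$, then the conditions below are equivalent:
\begin{enumerate}
\item $G$ has a computable topological presentation in which $g_1,\dots,g_k$ are computable points;
\item $G$ embeds as a closed subgroup in a Polish group with a Lipschitz finite presentation, so that $g_1,\dots,g_k$ become words in the generators;
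\item $G$ embeds in $\mathbb H$ in this way.
\end{enumerate}
Every Polish group is isomorphic to a closed subgroup of $\mathbb H$.
\end{theorem}

The last sentence explains why the subgroup in $(2)$ has to be specified by words. Our construction is not confined to wreath products, and it shows that Definition~\ref{def:fp} has familiar instances.

\begin{theorem}\label{thm:classical}
Each of the following Polish groups has a finite presentation with one limit relation: $S_\infty$; the unitary group of $\ell^2$ with the strong operator topology; the automorphism group of Lebesgue measure on $[0,1]$ with the weak topology; and the homeomorphism group of the Cantor space.
\end{theorem}

Finally, we examine what remains of Theorem~\ref{thm:main} when no metric is mentioned. A Polish group is \emph{hyperarithmetical} if it has a computable topological presentation relative to a hyperarithmetical oracle. It is \emph{non-archimedean} if its open subgroups form a base at $1$; equivalently, it is isomorphic to a closed subgroup of $S_\infty$.

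\begin{theorem}\label{thm:hyp}
If a Polish group $G$ is hyperarithmetical, then $W(G)$ has a finite presentation in which one of the generators is a transposition. For non-archimedean $G$ the converse holds as well.
\end{theorem}

In particular, the Lipschitz condition cannot be removed from Theorem~\ref{thm:main}. We do not know whether the condition on the transposition can be removed, or whether the converse in Theorem~\ref{thm:hyp} holds for all Polish groups.

The central construction occupies Sections~\ref{sec:machine} and~\ref{sec:construction}. The group contains infinitely many commuting copies of a large subgroup of itself. We list the small elements of this subgroup side by side, one in each copy, and multiply them into one element $a$. Finitely many equations determine $a$, and one limit relation then says that the listed elements are small. Theorems~\ref{thm:main} and~\ref{thm:higman} are proved in Section~\ref{sec:lipschitz}, and Theorem~\ref{thm:hyp} in Section~\ref{sec:compare}.

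\subsection{Connections to earlier work}
The topological form of the Higman--Neumann--Neumann theorem, which concerns finite \emph{generation}, is due to Morris and Pestov~\cite{MP}. Olshanskii realised computable length functions, up to large-scale equivalence, inside finitely presented groups; see~\cite{OS}. Our results concern lengths near zero instead. Other notions of presentation for uncountable groups include compact presentations~\cite{CH} and the generalised presentations of Bogopolski and Singhof~\cite{BS}. These allow infinitely much data. Group topologies defined by convergent sequences are studied in~\cite{PZ}. We have not seen Definition~\ref{def:fp} in the literature.

Several of our tools are borrowed. Coding a sequence of group elements by one element of a wreath product goes back to B.~H.~Neumann and H.~Neumann~\cite{NN}. Infinite repetition is used as in Mather~\cite{Mat}. Register machines were simulated by group relations by Kharlampovich~\cite{Kh}. Lemma~\ref{lem:marking} adapts \cite[Sections 3 and 4]{KMN}. We do not use Higman's theorem. Nor do we reprove it, since our host groups are not discrete.

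\section{Preliminaries}

\subsection{Polish groups and norms}
We write $[g,h]=ghg^{-1}h^{-1}$. The free group on $X$ is $F(X)$, and $|w|$ is the length of a word $w$. A word and its value are often denoted by the same letter. A set \emph{topologically generates} a group if it generates a dense subgroup.

A \emph{norm} on a group is a function into $[0,\infty)$ with $\|1\|=0$, $\|g^{-1}\|=\|g\|$ and $\|gh\|\le\|g\|+\|h\|$. It may vanish away from $1$. It is \emph{compatible} if the balls $N_\eps=\{g:\|g\|<\eps\}$ form a neighbourhood base at $1$. On a Polish group, compatible norms correspond to compatible left-invariant metrics $\|g^{-1}h\|$.

A Polish group is complete in its two-sided uniformity, and the two-sided completion of a separable metrizable group is a Polish group~\cite[Chapter 2]{Gao}. We will use the following consequence repeatedly.

\begin{fact}\label{fact:extend}
Let $\pi\colon\Gamma\to P$ and $\psi\colon\Gamma\to Q$ be homomorphisms into Polish groups, with $\pi(\Gamma)$ dense. If $\psi$ is continuous for the topology on $\Gamma$ pulled back along $\pi$, then $\psi=\Phi\pi$ for a unique continuous homomorphism $\Phi\colon P\to Q$.
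\end{fact}

\subsection{Computable topological groups}\label{sec:ctg}
We follow~\cite{KMN}. Fix a base $(U_i)_{i\in\N}$ of non-empty open sets. A \emph{name} of an open set is a list of basic sets whose union it is, and a set with a c.e.\ name is \emph{effectively open}. The base is a \emph{computable topological presentation} of the group if the sets $U_i\cap U_j$, and the preimages of the $U_i$ under multiplication and inversion, are uniformly effectively open. A point $g$ is \emph{computable} if $\{i:g\in U_i\}$ is c.e. A real is \emph{right-c.e.} if the rationals above it form a c.e.\ set. Note that `$U_i$ meets $U_j$' is a c.e.\ relation.

\begin{definition}
An \emph{effective marking} of a Polish group $G$ is a sequence $(g_i)$ that topologically generates $G$, together with a compatible norm bounded by $1$, such that, for words $w$ in the $g_i$:
\begin{enumerate}
\item[(M1)] $\|w\|$ is right-c.e., uniformly in $w$;
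\item[(M2)] from $w$ and a rational $\eps>0$ one can compute a rational $\delta(w,\eps)>0$ with $w^{-1}N_{\delta(w,\eps)}w\subseteq N_\eps$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:marking}
A computable topological Polish group has an effective marking, which can be chosen to include any given uniformly computable sequence of points. Conversely, an effective marking $(g_i)$ yields a computable topological presentation in which the $g_i$ are uniformly computable.
\end{lemma}

\begin{proof}
Let $G$ be computable topological. The effective Birkhoff--Kakutani theorem \cite[Theorem 3.2 and its proof]{KMN} gives a compatible norm bounded by $1$ whose balls are uniformly effectively open and satisfy $N_{2^{-i-2}}\subseteq U_iU_i^{-1}$. We deduce:
\begin{enumerate}
\item[$(*)$] From a name of an open set $B$ we can list pairs $(U,\delta)$, with $U$ basic and $UN_\delta\subseteq B$, such that the sets $U$ cover $B$.
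\end{enumerate}
Indeed, list boxes $U\times U'\times U''$ making up the preimage of $B$ under $(g,g',g'')\mapsto gg'(g'')^{-1}$. Output $(U,2^{-i-2})$ whenever $U_i$ appears in the name of $U'\cap U''$. Every $g\in B$ is covered, because $(g,1,1)$ lies in some box.

We next find a computable point in a given basic set $B_0$. Having $B_k$, take a pair $(U,\delta)$ for it from $(*)$, and find a basic $B_{k+1}\subseteq U$ with
\[
B_{k+1}^{-1}B_{k+1}\cup B_{k+1}B_{k+1}^{-1}\subseteq N_{2^{-k}}.
\]
This can be done effectively. The preimages of $N_{2^{-k}}$ under $g^{-1}h$ and $gh^{-1}$ are effectively open and contain the diagonal, so we wait for a box from each such that the four sides and $U$ have a common basic subset. Now $\overline{B_{k+1}}\subseteq B_{k+1}N_\delta\subseteq B_k$. By two-sided completeness, $\bigcap_kB_k$ is a single point $g$. For a basic $B$, we have $g\in B$ if and only if $U$ meets $B_{k+1}$ for some pair $(U,\delta)$ listed for $B$ and some $k$ with $2^{-k}\le\delta$. So $g$ is computable, uniformly in $B_0$.

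This gives a uniformly computable dense sequence, to which we add the prescribed points. Words in the sequence are uniformly computable points, so (M1) holds. For (M2), apply $(*)$ to $wN_\eps w^{-1}$ and wait for a pair with $1\in U$.

Conversely, given an effective marking, take the sets $wN_q$, for rational $q>0$, as a base. Say that $w'N_{q'}$ is \emph{formally inside} $wN_q$ if $\|w^{-1}w'\|+q'<q$. This relation is c.e., and it provides names for intersections. The $g_i$ are uniformly computable by (M1). Let $B$ be basic.

For multiplication, list $uN_{\delta(w,\eps)}\times wN_\eps$ whenever $uwN_{2\eps}$ is formally inside $B$. Such a box is mapped into $B$. To cover a pair $(g,h)$ with $gh\in B$, choose $\eps$ small, then $w$ close to $h$, and then $u$ close to $g$.

For inversion, list $uN_{\delta(w^{-1},\eps)}$ whenever $\|uw^{-1}\|<\eps$ and $u^{-1}N_{3\eps}$ is formally inside $B$. If $g=uk$ lies in a listed set, then $\|ug^{-1}\|\le2\|uw^{-1}\|+\|wk^{-1}w^{-1}\|<3\eps$, so $g^{-1}\in B$. To cover a point $g\in B^{-1}$, choose $\eps$ small, then $w$ with $\|gw^{-1}\|<\eps$, and then $u$ close to $g$.
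\end{proof}

\section{Describing a computable function by finitely many equations}\label{sec:machine}

This section is purely combinatorial. We use register machines whose registers hold integers. In each state, a machine adds $\pm1$ to a register, or branches according to whether a register is non-negative, or accepts, or rejects. There is a universal machine of this kind~\cite{Min}. Hence we can fix $d\ge4$ so that every computable subset of $\Z^3$ is decided by a machine with $d-1$ registers, started with the input in the first three registers and $0$ in the others.

Let $F$ be a free group with a fixed finite basis. Put
\[
J=\{1,2,3\}\times\Z^d,\qquad j_0=(1,0),\qquad M=F^J\rtimes\Sym(J).
\]
The group $M$ acts faithfully on $J\times F$: permutations act on $J$, and $p\in F^J$ sends $(j,f)$ to $(j,p(j)f)$. The base point is $o=(j_0,1)$. We say that $(l,z,f)$ lies in \emph{layer} $l$ and \emph{over} $z\in\Z^d$, and we write $|z|=\max_i|z_i|$. For $f\in F$, let $f^{(l)}\in F^J$ have value $f$ on layer $l$, and let $\hat f\in F^J$ have value $f$ at $j_0$; both have value $1$ elsewhere.

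Let $Y_0\subseteq M$ consist of the permutations of the layers, the unit translations of each separate layer, and the elements $x^{(l)}$ for basis letters $x$. We call the elements of the first two kinds \emph{motions}. They lie in $\Sym(J)$ and do not depend on $F$. The set $Y_0$ generates
\[
T=(\Z^d\times F)^3\rtimes\Sym(3).
\]
We write $e_i$ both for the $i$th unit vector and for the translation of all three layers by it.

\begin{definition}
A \emph{system} consists of a finite set $Y$ with $Y_0\subseteq Y\subseteq M$, finitely many words in $Y$ that equal $1$ in $M$ (the \emph{laws}), and finitely many words in $Y$ that fix $o$ (the \emph{initial conditions}). A \emph{model} is an action of $F(Y)$ on a set with a distinguished point $\tilde o$, in which the laws act trivially and the initial conditions fix $\tilde o$. The system is \emph{complete} if, in every model, $w\tilde o$ depends only on $wo$.
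\end{definition}

\begin{proposition}\label{prop:machine}
Let $v\colon\Z^2\to F$ be computable, with $|v(m,n)|\le|m|$. Define $a\in F^J$ by $a(1,z)=v(z_1,z_2)$ and $a(2,z)=a(3,z)=1$. Then there is a complete system whose set $Y$ contains $a$ and all $\hat x$, for basis letters $x$. Furthermore, each $y\in Y\setminus Y_0$ permutes the points over each $z$, and agrees on them with a word in $Y_0$ of length at most $1+|z|$.
\end{proposition}

\subsection{A transfer lemma}
The group $T$ is finitely presented, acts transitively, and has a finitely generated point stabiliser. So $Y_0$ carries a complete system, which we include in all our systems. Every model then receives a $T$-equivariant map $\xi\mapsto\tilde\xi$ from $J\times F$ that sends $o$ to $\tilde o$.

In a given model, call a word $w$ \emph{correct at} $\xi$ if $w\tilde\xi=\widetilde{w\xi}$, and \emph{correct over} $z$ if it is correct at all points over $z$. A system is complete exactly when all its generators are correct everywhere in every model. Hence a finite union of complete systems is complete. Correctness at one given point can be enforced by one initial condition. If a law says that $y$ commutes with $g\in T$, then the set of points at which $y$ is correct is invariant under $g$.

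All further generators will lie in the subgroup $M_0$ of elements that preserve the coordinate $z$ and fix layer $3$ pointwise. With each of them we add laws saying that it commutes with the generators of the third factor $\Z^d\times F$ of $T$, and we enforce correctness at one point of layer $3$. It is then correct on all of layer $3$.

For $R\subseteq\Z^d$, let $\chi_R\in M_0$ exchange $(1,z,f)$ and $(2,z,f)$ for all $z\in R$ and $f\in F$, and fix all other points. Conjugating it by permutations of the layers gives words $\chi_R^{13}$ and $\chi_R^{23}$, which exchange the indicated layers over $R$.

\begin{lemma}\label{lem:transfer}
Let $w,w'$ be words whose values lie in $M_0$ and agree over $R$. Add the laws that $u=(w')^{-1}w$ commutes with $\chi_R^{13}$ and $\chi_R^{23}$. Suppose that, in some model, $w$ and $w'$ are correct on layer $3$, and that $\chi_R$ and $w'$ are correct over a point $z\in R$. Then $w$ is correct over $z$.
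\end{lemma}

\begin{proof}
The new laws hold in $M$, because the supports are disjoint. Let $\xi_l=(l,z,f)$. We know that $u$ fixes $\tilde\xi_3$. For $l=1,2$ we get
$u\tilde\xi_l=u\chi_R^{l3}\tilde\xi_3=\chi_R^{l3}u\tilde\xi_3=\tilde\xi_l$.
Hence $w\tilde\xi_l=w'\tilde\xi_l=\widetilde{w'\xi_l}=\widetilde{w\xi_l}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:machine}}
Call $R$ \emph{determined} if $\chi_R$ is a generator of a complete system. Whenever we note below that two words agree over a set, we add the laws of Lemma~\ref{lem:transfer}. Whenever we note an identity, we add it as a law.

\smallskip
\emph{Step 1. The determined sets form a Boolean algebra.}
We have $\chi_{\Z^d}\in Y_0$ and $\chi_{\Z^d\setminus R}=\chi_{\Z^d}\chi_R$. Let $R$ and $S$ be determined. The word $c=(\chi_R\chi_S^{13})^2$ is correct everywhere. It permutes the three layers cyclically over $R\cap S$ and is trivial elsewhere. The new generator $\chi=\chi_{R\cap S}$ satisfies $\chi c=c^{-1}\chi$ and is correct on layer $3$. Hence it is correct over $R\cap S$. Over the complement of $R$, and over that of $S$, it agrees with the empty word, so it is correct there too.

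\smallskip
\emph{Step 2. The half-space $R=\{z:z_i\ge0\}$ is determined.}
Enforce correctness of $\chi_R$ at the six points $(l,0,1)$ and $(l,-e_i,1)$. The element $\chi_R$ commutes with $e_k$ for $k\ne i$, and with $x^{(1)}x^{(2)}x^{(3)}$ for each basis letter $x$. So it is correct over the hyperplanes $z_i=0$ and $z_i=-1$. Next, $e_i^{-1}\chi_Re_i$ agrees with $\chi_{\Z^d}$ over $R$. By Lemma~\ref{lem:transfer}, if $\chi_R$ is correct over $z\in R$, then so is $e_i^{-1}\chi_Re_i$. This means that $\chi_R$ is correct over $z+e_i$. By induction, $\chi_R$ is correct over $R$. The same argument for the word $\chi_{\Z^d}\chi_R$ and the direction $-e_i$ deals with the complement.

\smallskip
\emph{Step 3. If $S\subseteq\Z^3$ is computable, then $S^*=S\times\Z^{d-3}$ is determined.}
Take a machine deciding $S$. For each state $q$, let $R_q$ be the set of those $z$ for which the machine, started in state $q$ with registers $z_1,\dots,z_{d-1}$, accepts within $z_d$ steps. In particular, $R_q$ has no point with $z_d<0$. The orthants are determined, by Steps 1 and 2. Over each orthant, $\chi_{R_q}$ agrees with $1$, or with $\chi_{\Z^d}$, or with $e\chi_{R_{q'}}e^{-1}$, where $q'$ is the next state and $e$ is a translation with last coordinate $1$. Over the orthants with $z_d<0$ we use the first alternative. Induction on $z_d$ shows that all the $\chi_{R_q}$ are correct everywhere. The sets $R_q'$, defined with rejection in place of acceptance, are determined in the same way.

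Let $q_0$ be the initial state. Let $R$ and $R'$ be the intersections of $R_{q_0}$ and $R'_{q_0}$ with $\{z:z_4=\dots=z_{d-1}=0\}$. Both are determined. Then $\chi_{S^*}$ agrees with $\chi_{\Z^d}$ over $R$ and with $1$ over $R'$. It also commutes with $e_4,\dots,e_d$. Since the machine halts on every input, each orbit of these translations meets $R\cup R'$. So $\chi_{S^*}$ is correct everywhere.

\smallskip
\emph{Step 4. The generators $a$ and $\hat x$.}
Define $p\in F^J$, trivial on layers $2$ and $3$, by letting $p(1,z)$ be the product of the first $z_3$ letters of the reduced word $v(z_1,z_2)$. This product is $1$ if $z_3\le0$, and is the whole word if $z_3$ exceeds its length. Over $\{z_3\le0\}$, the element $p$ agrees with $1$. Partition the remaining points according to the $z_3$-th letter $x$ of $v(z_1,z_2)$, with $x=1$ if there is no such letter. By Step 3, the finitely many pieces are determined. Over each piece, $p$ agrees with $e_3pe_3^{-1}x^{(1)}$. By induction on $z_3$, $p$ is correct everywhere.

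Now $a$ agrees with $p$ over the determined set $\{z_3\ge|v(z_1,z_2)|\}$, and it commutes with $e_3$. So $a$ is correct everywhere. Finally, $\hat x$ agrees with $x^{(1)}$ over $\{0\}$ and with $1$ over its complement.

We have added finitely many generators, each equal to $p$, $a$, some $\hat x$ or some $\chi_R$. This gives the last assertion of the proposition. \qed

\section{Constructing a finite presentation}\label{sec:construction}

We isolate the structure shared by wreath products and the groups of Theorem~\ref{thm:classical}.

\begin{definition}
Let $\Omega$ be a countably infinite set. A \emph{group with supports} on $\Omega$ is a Polish group $P$ containing $\Sym(\Omega)$, with continuous inclusion, together with subgroups $P_E$ for finite $E\subseteq\Omega$ and norms $\|\cdot\|_\omega$ for $\omega\in\Omega$. We require the following for all $\sigma\in\Sym(\Omega)$.
\begin{enumerate}
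\item[(S1)] $\Sym(E)\subseteq P_E\subseteq P_{E'}$ when $E\subseteq E'$, and $\bigcup_EP_E$ is dense.
\item[(S2)] $\sigma P_E\sigma^{-1}=P_{\sigma E}$, and $P_E$ centralises $P_{E'}$ when $E\cap E'=\emptyset$.
\item[(S3)] $\|\sigma g\sigma^{-1}\|_{\sigma\omega}=\|g\|_\omega$, and $\|\cdot\|_\omega$ vanishes on $P_E$ when $\omega\notin E$.
\item[(S4)] The sets $N(E,\eps)=\{g:\|g\|_\omega<\eps\text{ for all }\omega\in E\}$ form a neighbourhood base at $1$.
\end{enumerate}
\end{definition}

For infinite $A\subseteq\Omega$, let $P_A^{\fin}$ be the union of the $P_E$ with $E\subseteq A$, and let $P_A$ be its closure. Then $\Sym(A)\subseteq P_A$, and (S2) and (S3) extend to infinite sets. If $A\subseteq A'$ are infinite, then $P_A$ and the transpositions of $A'$ topologically generate $P_{A'}$. If the sets $A_k$ are pairwise disjoint, multiplication $\bigoplus_kP_{A_k}\to P$ is continuous for the product topology, by (S3) and (S4). By Fact~\ref{fact:extend}, it extends to a continuous homomorphism $\prod_kP_{A_k}\to P$, which we write as an infinite product.

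\begin{theorem}\label{thm:general}
Let $P$ be a group with supports on a computable set $\Omega$, and let $\Omega_1\subseteq\Omega$ be computable, infinite and coinfinite. Suppose that $Z\subseteq P_{\Omega_1}$ is a finite set such that:
\begin{enumerate}
\item $Z\cup\Sym(\Omega_1)$ topologically generates $P_{\Omega_1}$;
\item for each finite set $Z'$ of computable permutations of $\Omega$, the real $\|w\|_\omega$ is right-c.e., uniformly in $\omega$ and in the word $w$ in $Z\cup Z'$.
\end{enumerate}
Then $P$ has a finite presentation with one limit relation, whose generators include $Z$ and a transposition.
\end{theorem}

\subsection{A gluing lemma}
Suppose that $\Omega$ is partitioned into five infinite \emph{sheets} $\Omega_1,\dots,\Omega_5$. A union of at least one and at most four sheets is called \emph{small}.

\begin{lemma}\label{lem:glue}
Let $Q$ be a Polish group. Any family of continuous homomorphisms $\Phi_A\colon P_A\to Q$, indexed by the small sets and compatible with inclusions, extends to a continuous homomorphism $\Phi\colon P\to Q$.
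\end{lemma}

\begin{proof}
Each transposition has a well-defined image. The finitary symmetric group is presented on the set of all transpositions by relations that involve at most four points each. So we obtain a homomorphism $\Phi$ on the finitary permutations. For $g\in P_E$, choose a finitary $\sigma$ with $\sigma E\subseteq\Omega_1$, and set
\[
\Phi(g)=\Phi(\sigma)^{-1}\,\Phi_{\Omega_1}(\sigma g\sigma^{-1})\,\Phi(\sigma).
\]
Any other choice has the form $\sigma_1\sigma_2\sigma$, where $\sigma_1$ is a finitary permutation of $\Omega_1$ and $\sigma_2$ is a product of transpositions disjoint from $\sigma E$. Each of these transpositions commutes with $\sigma g\sigma^{-1}$, and lies together with it in $P_A$ for a small $A$. So $\Phi(g)$ does not depend on $\sigma$. By enlarging $E$, we see that it does not depend on $E$, and that $\Phi$ is a homomorphism on $P_\Omega^{\fin}$. It agrees with $\Phi_A$ on $P_A^{\fin}$: move the support within $A$ into one sheet $\Omega_i$, and then within $\Omega_1\cup\Omega_i$ into $\Omega_1$. In particular, the two definitions agree on finitary permutations.

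By Fact~\ref{fact:extend}, it remains to prove continuity. Let $O$ be a symmetric neighbourhood of $1$ in $Q$. Choose a finite $E_0$ such that $\Phi$ maps into $O$ every finitary permutation that fixes $E_0$ pointwise and is supported in a small set. An arbitrary finitary permutation fixing $E_0$ pointwise is a product of three of these, since its support can be conjugated out of $\Omega_5$ by a finitary permutation of $(\Omega_1\cup\Omega_5)\setminus E_0$. So its image lies in $O^3$.

A finitary permutation carries $A=E_0\cup\Omega_1$ into $\Omega_1\cup\Omega_2$. Hence $\Phi$ is continuous on $P_A^{\fin}$. By (S3) and (S4), there are $\eps>0$ and a finite $E$ with $E_0\subseteq E\subseteq A$ such that $\Phi$ maps $N(E,\eps)\cap P_A^{\fin}$ into $O$. Any $g\in N(E,\eps)\cap P_\Omega^{\fin}$ is conjugated into $P_A^{\fin}$ by a finitary permutation fixing $E$ pointwise. By (S3), the conjugate stays in $N(E,\eps)$. Therefore $\Phi(g)\in O^7$.
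\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}: the presentation}\label{sec:presentation}
\emph{The underlying set.}
Let $J^*=J\cup\{*\}$, and let $I$ be the set of finite strings over the alphabet $J^*\times\Z\times\{1,2,3,4\}$. After a computable relabelling, we may assume that $\Omega=\{1,\dots,5\}\times I$, with sheets $\Omega_i=\{i\}\times I$, the first of which is the given set $\Omega_1$. Put $C=\Omega\setminus\Omega_5$. For $(j,k)\in J^*\times\Z$, the map
\[
(i,\lambda)\mapsto\bigl(5,(j,k,i)^\frown\lambda\bigr)
\]
identifies $C$ with a subset $C_{j,k}$ of $\Omega_5$. These copies of $C$ are pairwise disjoint. Let $\theta_{j,k}$ be the involution exchanging $C$ with $C_{j,k}$. For $g\in P_C$, put $g_{j,k}=\theta_{j,k}g\theta_{j,k}^{-1}$. A permutation of $J^*\times\Z$ acts on $\Omega$ by permuting the copies, and conjugation by it permutes the $g_{j,k}$ accordingly.

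For $\sigma\in\Sym(J^*)$, let $\eta(\sigma)$ send $(j,k)$ to $(\sigma j,k)$ if $k\ge0$, and fix $(j,k)$ if $k<0$. We also need the following computable permutations:
\begin{itemize}
\item $\tau_j=\eta((*\ j))$ for $j\in J$, and $\tau=\tau_{j_0}$;
\item $\theta=\theta_{j_0,0}$, which is a product of four involutions, each supported in two sheets;
\item $\kappa$, which sends $(j_0,k)$ to $(j_0,k+1)$ for all $k$, and fixes $(j,k)$ for $j\ne j_0$;
\item computable permutations $\beta_0,\beta_1$ of $J^*\times\Z$ with $\beta_i(j,k)=(j,2k+i)$ for $k\ge0$.
\end{itemize}
Finally, let $B=\Omega\setminus\bigcup_{j\in J,\,k\ge0}C_{j,k}$.

\smallskip
\emph{The first generators.}
Take the following elements of $P$:
\begin{itemize}
\item the members of $Z$, the exchanges of two sheets, and the transposition of the points $(1,\emptyset)$ and $(2,\emptyset)$;
\item $\tau$, $\kappa$, $\beta_0$, $\beta_1$, the four factors of $\theta$, and $\eta(y)$ for each motion $y$;
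\item for each of the sets $\Omega_1$ and $B\cap\Omega_5$, a computable infinite cycle whose support is that set, and the transposition of two consecutive points of the cycle.
\end{itemize}
Let $X_0$ be the closure of this finite set under conjugation by the permutations of the sheets. Each member of $X_0$ lies in $P_A$ for a small $A$. If $A$ is small, or if $A=B$, then $X_0\cap P_A$ topologically generates $P_A$. We regard $\theta$ as a word in $X_0$.

\smallskip
\emph{The remaining generators.}
Let $X_C=X_0\cap P_C$ and $F=F(X_C)$, with the topology pulled back from $P_C$. The formula
\[
\eta(p)=\prod_{j\in J^*,\,k\ge0}p(j)_{j,k}
\]
extends $\eta$ to a homomorphism $F^{J^*}\rtimes\Sym(J^*)\to P$. Its domain contains the group $M$ of Section~\ref{sec:machine}.

Choose uniformly c.e.\ neighbourhoods $V_1,V_2,\dots$ of $1$ in $F$ such that every neighbourhood of $1$ contains almost all of them. By hypothesis $(2)$, we may take the words lying in $N(E_n,1/n)$, where $E_n$ consists of the first $n$ points of $\Omega$. Fix a computable $v\colon\Z^2\to F$ such that:
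\begin{itemize}
\item $v(m,n)=1$ unless $m,n\ge1$, and $|v(m,n)|\le|m|$;
\item for $n\ge1$, the sequence $(v(m,n))_{m\ge1}$ lies in $V_n$ and takes each value in $V_n$ infinitely often.
\end{itemize}
Such a function is obtained by enumerating $V_n$ slowly, with repetitions, and filling the gaps with $1$.

Take $a$ and the complete system on $Y$ from Proposition~\ref{prop:machine}. Our generators are $X=X_0\cup Y$. Here a letter $y\in Y$ has the value $\eta(y)$, and each motion is identified with the corresponding member of $X_0$. For $f\in F$, we regard $\hat f$ as a word in the letters $\hat x$. Put $s=e_1^{-1}$, $t=e_2^{-1}$ and $a_{m,n}=s^mt^nat^{-n}s^{-m}$. In $M$ we have
\begin{equation}\label{eq:shift}
a_{m,n}(1,z)=v(z_1+m,z_2+n).
\end{equation}

\smallskip
\emph{The relations.}
\begin{enumerate}
\item[(R1)] $\sigma x\sigma^{-1}=x'$, where $\sigma$ is an exchange of two sheets, $x\in X_0$, and $x'$ is the member of $X_0$ equal to this conjugate.
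\item[(R2)] $w=1$ for each law $w$, and $[w,\tau]=1$ for each initial condition $w$.
\item[(R3)] For $x,x'\in X_C$:
\[
[\hat x,\kappa]=\theta x\theta^{-1},\qquad
[\theta x\theta^{-1},\kappa\hat x'\kappa^{-1}]=1,\qquad
[\tau\hat x\tau^{-1},\kappa]=1.
\]
\item[(R4)] $[y,x]=1$ for $y\in Y$ and $x\in X_0\cap P_B$.
\item[(R5)] $y=\beta_0y\beta_0^{-1}\cdot\beta_1y\beta_1^{-1}$ for $y\in Y$.
\item[(L)] $\lim_{m,n\to\infty}a_{m,n}=1$.
\end{enumerate}

These hold in $P$. For (R2), an element of $M$ that fixes $o$ fixes $j_0$ and has value $1$ there, so it commutes with $(*\ j_0)$. For (R3), the values of $\hat x$, $\kappa\hat x\kappa^{-1}$ and $\tau\hat x\tau^{-1}$ are
\[
\prod_{k\ge0}x_{j_0,k},\qquad\prod_{k\ge1}x_{j_0,k},\qquad\prod_{k\ge0}x_{*,k}.
\]
Relation (R4) holds since $\eta(M)\subseteq P_{\Omega\setminus B}$. Relation (R5) splits $\eta(y)$ into its parts on the copies with $k$ even and with $k$ odd. Finally, (L) follows from~\eqref{eq:shift}, the choice of the $V_n$, and the continuity of infinite products.

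\subsection{Proof of Theorem~\ref{thm:general}: the universal property}
Let $\psi\colon F(X)\to Q$ be a solution of the relations in a Polish group $Q$. By (R2), the action of $F(Y)$ on $Q$ by conjugation, with distinguished point $\psi(\tau)$, is a model of our system. By completeness,
\begin{equation}\label{eq:complete}
\psi(w\tau w^{-1})\text{ depends only on }wo\qquad(w\in F(Y)).
\end{equation}

\emph{Step 1. $\psi$ is continuous on $F$.}
By (R3), $\psi(\hat x)=\psi(\theta x\theta^{-1})\,\psi(\kappa\hat x\kappa^{-1})$, and factors of the first kind commute with factors of the second kind. So the same identity holds with any $f\in F$ in place of $x$; that is, $\psi([\hat f,\kappa])=\psi(\theta f\theta^{-1})$. Also, $[\hat f,\tau]=\hat f\cdot\tau\hat f^{-1}\tau^{-1}$, and the image of the second factor commutes with $\psi(\kappa)$. Hence
\[
\psi([[\hat f,\tau],\kappa])=\psi([\hat f,\kappa])=\psi(\theta f\theta^{-1}).
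\]
For $f=v(m,n)$ we have $a_{m,n}o=\hat fo$, by~\eqref{eq:shift}. Thus~\eqref{eq:complete} gives
\[
\psi(v(m,n))=\psi\bigl(\theta^{-1}[[a_{m,n},\tau],\kappa]\,\theta\bigr).
\]
By (L), this tends to $1$ as $m,n\to\infty$. Every member of $V_n$ equals $v(m,n)$ for arbitrarily large $m$. So each neighbourhood of $1$ in $Q$ contains $\psi(V_n)$ for some $n$, as required.

\smallskip
\emph{Step 2. The homomorphism $\Phi$.}
By Step 1 and (R1), $\psi$ is continuous on $F(X_0\cap P_A)$ for every small $A$, because a permutation of the sheets moves $A$ into $C$. Fact~\ref{fact:extend} gives continuous homomorphisms $\Phi_A\colon P_A\to Q$. They are compatible, since they agree on topological generators. Lemma~\ref{lem:glue} yields a continuous homomorphism $\Phi\colon P\to Q$ that agrees with $\psi$ on $X_0$.

\smallskip
\emph{Step 3. $\Phi$ agrees with $\psi$ on $Y$.}
For $y\in Y$, put $\zeta=\Phi(y)^{-1}\psi(y)$. Let $H_y$ be the closed subgroup of those $g\in P$ for which $\Phi(g)$ commutes with $\zeta$. Thus
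\[
g\in H_y\iff\psi(y)\Phi(g)\psi(y)^{-1}=\Phi(ygy^{-1}).
\]
It suffices to show that $H_y=P$. Indeed, substituting $\psi(y)=\Phi(y)\zeta$ into (R5) then gives $\zeta=\zeta^2$, so $\zeta=1$.

By (R4), $P_B\subseteq H_y$. Suppose that each point outside $B$ is sent into $B$ by some permutation in $H_y$ that fixes $C$ pointwise. Then $H_y$ contains all transpositions, and so $H_y=P$. We check this condition.

For $j\in J$, fix a word $w_j$ in the motions with $w_jj_0=j$. Then $\Phi(\tau_j)=\psi(w_j\tau w_j^{-1})$.

First let $y=\hat x$. For $j\ne j_0$ we have $\hat xw_jo=w_jo$. By~\eqref{eq:complete}, $\psi(\hat x)$ commutes with $\Phi(\tau_j)$. So does $\Phi(\hat x)$, and thus $\tau_j\in H_y$. The first relation in (R3) expresses $\hat x\kappa\hat x^{-1}$ as a word in $X_0$, so $\kappa\in H_y$. For $k\ge0$, the copy $C_{j,k}$ is moved into $B$ by $\tau_j$ if $j\ne j_0$, and by $\kappa^{-k-1}$ if $j=j_0$. Hence $\psi(\hat x)=\Phi(\hat x)$.

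Now let $y\in Y$ and $j\in J$ be arbitrary. Write $yw_jo=(j',f)$ and put $w=w_{j'}\hat f$. Then $wo=yw_jo$, and we already know that $\psi(w)=\Phi(w)$. By~\eqref{eq:complete},
\[
\psi(y)\Phi(\tau_j)\psi(y)^{-1}=\psi(w\tau w^{-1})=\Phi(w\tau w^{-1})=\Phi(y\tau_jy^{-1}).
\]
So every $\tau_j$ lies in $H_y$, and $H_y=P$. This proves Theorem~\ref{thm:general}. \qed

\subsection{Consequences}\label{sec:examples}
We first treat wreath products. Let $(g_i)$ topologically generate a Polish group $G$, and let $\|\cdot\|\le1$ be a compatible norm. Write $W(G)=G^\Omega\rtimes\Sym(\Omega)$. This group acts by isometries on $\Omega\times G$, with the metric
\[
\rho((\omega,g),(\omega',g'))=\begin{cases}\|g^{-1}g'\|&\text{if }\omega=\omega',\\1&\text{otherwise.}\end{cases}
\]
It is a group with supports, where $P_E=G^E\rtimes\Sym(E)$ and $\|p\|_\omega=\rho(p(\omega,1),(\omega,1))$.

Take a computable copy of $\Z^2$ in $\Omega_1$, with origin $\omega_0$. Let $b\in G^\Omega$ have value $g_i$ at $(i,k)$ for $i,k\ge0$, and value $1$ elsewhere. Let $u_1$ be the permutation $(i,k)\mapsto(i+1,k)$, and let $u_2$ be the permutation $(0,k)\mapsto(0,k+1)$; each fixes all other points. Then
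\begin{equation}\label{eq:extract}
[u_1^{-i}bu_1^i,u_2]\text{ has value }g_i\text{ at }\omega_0\text{ and value }1\text{ elsewhere.}
\end{equation}
So $Z=\{b,u_1,u_2\}$ satisfies hypothesis $(1)$ of Theorem~\ref{thm:general}. In particular, $W(G)$ is always topologically finitely generated. If $(g_i)$ is an effective marking, then hypothesis $(2)$ also holds, by (M1): for a word $w$ we can compute $w(\omega,1)$ as a point of $\Omega$ together with a word in the $g_i$.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
We apply Theorem~\ref{thm:general}. The group $S_\infty$ is $W(G)$ for trivial $G$.

For $U(\ell^2(\Omega))$, let $P_E=U(\ell^2(E))$, and let $\|g\|_\omega$ be the distance by which $g$ moves the basis vector indexed by $\omega$. Let $Z$ be a finite set of matrices with algebraic entries that topologically generates $P_E$, for a two-element $E\subseteq\Omega_1$. Each $U(n)$ is generated by its $2\times2$ blocks, which gives $(1)$. The image of a basis vector under a word is a finite linear combination that we can compute, which gives $(2)$.

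For measure-preserving transformations, use the coin-tossing measure $\mu$ on $2^\Omega$. Put $P_E=\Sym(2^E)$ and $\|g\|_\omega=\mu\{x:(gx)_\omega\ne x_\omega\}$. The union of the $P_E$ is dense, by the weak approximation theorem~\cite{Hal}. Let $Z=P_E$ for a three-element $E\subseteq\Omega_1$. For $n\ge4$, the permutations acting on three coordinates generate the alternating group on $\{0,1\}^n$~\cite{CG}, and every permutation becomes even when an idle coordinate is added. This gives $(1)$. Words are computable homeomorphisms of $2^\Omega$, which gives $(2)$.

For the Cantor space $K=2^{\N}$, use $K^\Omega\cong K$. Put $P_E=\Homeo(K^E)$, and let $\|g\|_\omega$ be the supremum over $x$ of the distance between $(gx)_\omega$ and $x_\omega$. As in~\cite{Brin}, let $Z$ consist of finitely many generators of Thompson's group $V$ acting on one coordinate, and the baker's map, which moves the first bit of one coordinate to the front of another. Given a homeomorphism $g$ and a finite clopen partition $(A_i)$, some product $\beta$ of baker's maps makes all the sets $\beta A_i$ and $\beta gA_i$ depend on one coordinate only. Some $h\in V$ sends each $\beta A_i$ to $\beta gA_i$, and then $\beta^{-1}h\beta$ sends each $A_i$ to $gA_i$. Applied to $K^\Omega$ and to $K^{\Omega_1}$, this gives both the density in (S1) and $(1)$. Again, words are computable homeomorphisms, so $(2)$ holds.
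\end{proof}

\section{Computable groups and Lipschitz presentations}\label{sec:lipschitz}

\subsection{From a computable presentation to a Lipschitz one}
By Lemma~\ref{lem:marking}, the implication $(1)\Rightarrow(2)$ of Theorem~\ref{thm:main} follows from the next proposition.

\begin{proposition}\label{prop:forward}
Let $(g_i)$ be an effective marking of $G$. Then $W(G)$ has a Lipschitz finite presentation with one limit relation and with a transposition among its generators. Each $g_i$, placed in one fixed coordinate, is a word in the generators.
\end{proposition}

\begin{proof}
We use the construction of \S\ref{sec:presentation}, with $Z$ from \S\ref{sec:examples}, so that the last assertion is~\eqref{eq:extract}. We are free to choose the copy of $\Z^2$, the two cycles, and the sets $V_n$. The members of $V_n$ must remain small after conjugation by short words in $X$, although $X$ itself depends on the $V_n$. We avoid this circularity by comparing $X$ with $X_1=X_0\cup Y_0$, which is fixed before the $V_n$ are chosen.

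Define the \emph{height} of $(i,\lambda)\in\Omega$ to be the largest $|z|$ such that some $(l,z)\in J$ occurs in a letter of $\lambda$, and to be $0$ if there is none. Place the copy of $\Z^2$ at height $0$. Each of the sets $\Omega_1$ and $B\cap\Omega_5$ has infinitely many points of every height. So it has a computable enumeration $\alpha_0,\alpha_1,\dots$ without repetitions whose heights are $0,1,0,1,2,1,0,1,2,3,\dots$. Use the cycle
\[
\cdots\to\alpha_4\to\alpha_2\to\alpha_0\to\alpha_1\to\alpha_3\to\cdots.
\]
Inspecting the list of generators, we see that each member of $X_0$ changes heights by at most $2$. So does each $\eta(x^{(l)})$ with $x\in X_C$, because the copy of $\omega\in C$ in $C_{(l,z),k}$ has height equal to the maximum of $|z|$ and the height of $\omega$.

Let $\xi_0=(\omega_0,1)\in\Omega\times G$. Let $\Xi_n$ be the finite set of points $w\xi_0$, where $w$ is a word in $X_1$ of length at most $n$. The $\Omega$-coordinates of these points have height at most $2n$. Let $V_n$ consist of those $f\in F$ that lie in $N(E_n,1/n)$ and satisfy
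\[
\rho\bigl(\eta(f^{(1)})\xi,\xi\bigr)<1/n\qquad\text{for all }\xi\in\Xi_n.
\]
These sets are neighbourhoods of $1$, by the continuity of infinite products. They are uniformly c.e., by (M1). With these choices, \S\ref{sec:presentation} gives a finite presentation on $X=X_0\cup Y$.

We claim that
\begin{equation}\label{eq:growth}
w\xi_0\in\Xi_{\ell_r},\quad\text{where }\ell_r=(3^r-1)/2,\quad\text{for every word $w$ in $X$ of length }r.
\end{equation}
Indeed, let $\xi\in\Xi_\ell$ and $y\in Y\setminus Y_0$. If $\xi\in B\times G$, then $y$ fixes $\xi$. Otherwise $\xi\in C_{(l,z),k}\times G$ with $k\ge0$ and $|z|\le2\ell$. By Proposition~\ref{prop:machine}, $y^{\pm1}$ then acts on $\xi$ as a word in $Y_0$ of length at most $1+2\ell$. So every letter of $X^{\pm1}$ maps $\Xi_\ell$ into $\Xi_{3\ell+1}$, and~\eqref{eq:growth} follows.

Define a norm on $W(G)$ by
\[
\|p\|_*=\sup_{w\in F(X)}3^{-|w|}\,\rho(pw\xi_0,w\xi_0).
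\]
It is compatible, because $\rho\le1$, there are finitely many words of each length, and every point $(\omega,1)$ has the form $w\xi_0$. Clearly $\|x^{-1}px\|_*\le3\|p\|_*$ for $x\in X^{\pm1}$.

It remains to show that $\|a_{m,n}\|_*\le4/n$ for $m,n\ge1$. The terms with $3^{|w|}\ge n/4$ are at most $4/n$. For any other $w$, \eqref{eq:growth} puts $\xi=w\xi_0$ in $\Xi_\ell$ for some $\ell<n/4$. By~\eqref{eq:shift}, $a_{m,n}$ either fixes $\xi$ or acts on it as $\eta(f^{(1)})$, where $f=v(z_1+m,z_2+n)$ and $|z|\le2\ell<n/2$. In the second case $f\in V_{n'}$, where $n'=z_2+n>n/2>\ell$. So $\xi$ is moved by less than $1/n'<2/n$.
\end{proof}

\subsection{Two lemmas for the converse}
The implication $(2)\Rightarrow(1)$ of Theorem~\ref{thm:main} follows from Lemma~\ref{lem:marking} and the next two lemmas.

\begin{lemma}\label{lem:converse}
The generators of a Lipschitz finite presentation of $P$ form an effective marking of $P$, for a suitable norm.
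\end{lemma}

\begin{proof}
Consider any finite list of equations and limit relations on $X$, and an integer $K\ge1$. Assign weights to elements of $F(X)$ as follows, where $u$ ranges over all words and $m,n\ge1$:
\begin{itemize}
\item $u^{-1}r^{\pm1}u$ has weight $0$, for each equation $r=1$;
\item $u^{-1}s^mt^na^{\pm1}t^{-n}s^{-m}u$ has weight $K^{|u|+1}(1/m+1/n)$, for each limit relation;
\item every element may also be given weight $1$.
\end{itemize}
Let $\|w\|$ be the infimum of the total weights of the factorisations of $w$. This is a uniformly right-c.e.\ norm, and $\|x^{-1}wx\|\le K\|w\|$ for $x\in X^{\pm1}$. So it defines a group topology on $F(X)$. The two-sided completion $Q$ of the Hausdorff quotient is a Polish group in which the relations hold. The generators and the extended norm form an effective marking of $Q$, with $\delta(w,\eps)=K^{-|w|}\eps$.

Now start from a Lipschitz presentation of $P$. Let $\|\cdot\|_*$ be the norm of the metric in Definition~\ref{def:fp}, truncated at $1$. For large $K$, each weight bounds the $\|\cdot\|_*$-norm of the corresponding element. Then $\|w\|_*\le\|w\|$ for all $w$, and Fact~\ref{fact:extend} gives a continuous homomorphism $Q\to P$. The universal property gives one from $P$ to $Q$. Both respect the generators, so they are mutually inverse.
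\end{proof}

\begin{lemma}\label{lem:recover}
If $W(G)$ has an effective marking that includes a transposition $\sigma$, then $G$ has an effective marking.
\end{lemma}

\begin{proof}
Let $\omega_0$ be one of the two points moved by $\sigma$. Its stabiliser is an open subgroup $W_0=G\times W'$, where $W'\cong W(G)$ is the stabiliser of $(\omega_0,1)\in\Omega\times G$. Below, `word' refers to the given marking.

We first show that the words in $W_0$ form a c.e.\ set. Fix a ball $N\subseteq W_0$ of rational radius. Choose finitely many topological generators $p_i$ of $W'$, and words $w_i\in p_iN$. The subgroup $O$ generated by $N$ and the $w_i$ is open, hence closed, so $W'\subseteq O\subseteq W_0$. The $w_i$ and the words in $N$ generate a c.e.\ set of words that is dense in $O$. A word $w$ lies in $O$ if and only if $u^{-1}w\in N$ for some $u$ in this set. Thus the words in $O$ form a c.e.\ set.

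Since $W'$ is transitive on $(\Omega\setminus\{\omega_0\})\times G$, the complement of $W_0$ is $O\sigma O$. So a word $w$ moves $\omega_0$ if and only if $\sigma uw\in O$ for some word $u\in O$. This condition is c.e. Name the points of $\Omega$ as $w\omega_0$, for words $w$. We have shown that inequality of named points is c.e. Equality is c.e.\ as well. Indeed, $\omega=\omega'$ if and only if some conjugate of $\sigma$ by a word moves $\omega$, $\omega'$, and a point different from both. Hence the words in $W_0$ form a c.e.\ set.

Some conjugate $\sigma'$ of $\sigma$ by a word lies in $W'$. The conjugates of $\sigma'$ by the words in $W_0$ generate a c.e.\ set $\Lambda$ of words, whose closure is a normal subgroup of $W'$. This closure contains all transpositions of $\Omega\setminus\{\omega_0\}$, and hence all permutations of that set. By~\eqref{eq:extract}, it contains each coordinate copy of $G$ in $W'$. So $\Lambda$ is dense in $W'$.

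Mark $G=W_0/W'$ by the images of the words in $W_0$, and give it the quotient norm. On a word $w$, this norm equals $\inf_{u\in\Lambda}\|wu\|$, so (M1) holds. Condition (M2) passes to the quotient with the same function $\delta$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The embedding theorem}
\begin{proof}[Proof of Theorem~\ref{thm:higman}]
The implication $(1)\Rightarrow(2)$ follows from Lemma~\ref{lem:marking} and Proposition~\ref{prop:forward}. For $(2)\Rightarrow(1)$, restrict the norm from Lemma~\ref{lem:converse} to $G$. Then $g_1,\dots,g_k$ form an effective marking, and Lemma~\ref{lem:marking} applies.

To define $\mathbb H$, list all pairs consisting of a finite list of relations and an integer $K\ge1$. The first paragraph of the proof of Lemma~\ref{lem:converse} gives Polish groups $Q_0,Q_1,\dots$ with uniformly effective markings. Every group with a Lipschitz finite presentation occurs among them, with its generators.

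The isometry group $\Iso(\mathbb U)$ of the Urysohn space also has an effective marking. Let $(q_i)$ be a computable enumeration of the rational Urysohn space. By back-and-forth, its finite partial isometries extend uniformly to computable surjective isometries. These are dense in $\Iso(\mathbb U)$, since the isometry group of the rational Urysohn space is dense~\cite{CV}. Words in them permute the $q_i$ computably, so the norm $\sum_i2^{-i-1}\min\{1,\mathrm{dist}(gq_i,q_i)\}$ satisfies (M1) and (M2).

The product $G_*=\Iso(\mathbb U)\times\prod_eQ_e$ is effectively marked by the union of these markings, with a weighted sum of the norms. Put $\mathbb H=W(G_*)$, with the presentation from Proposition~\ref{prop:forward}. Each $Q_e$ is a closed subgroup of $\mathbb H$ whose generators are words, so $(2)\Leftrightarrow(3)$. Finally, every Polish group is isomorphic to a closed subgroup of $\Iso(\mathbb U)$, by Uspenskij's theorem~\cite{Usp}.
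\end{proof}

\section{Comparing the notions of finite presentation}\label{sec:compare}

We now justify the remarks made around Definition~\ref{def:fp}, and we determine the effect of the Lipschitz condition.

\subsection{Discrete groups and single limits}

\begin{proposition}\label{prop:discrete}
A countable discrete group has a finite presentation in the sense of Definition~\ref{def:fp} if and only if it is finitely presented in the usual sense. In that case it has a Lipschitz one.
\end{proposition}

\begin{proof}
An ordinary finite presentation is Lipschitz for the discrete metric. Conversely, if~\eqref{eq:limit} holds in a discrete group, then $a=1$ there. Replacing each limit relation by this stronger equation preserves the universal property. Now apply that property to the countable group defined by the resulting equations.
\end{proof}

The next argument is of a kind familiar from~\cite{PZ}.

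\begin{proposition}\label{prop:single}
Suppose that $P$ satisfies Definition~\ref{def:fp} with the limit relations replaced by finitely many relations $\lim_nw_n=1$, for arbitrary sequences of words. Then $P$ is discrete.
\end{proposition}

\begin{proof}
Let $K\subseteq P$ consist of $1$, the generators, the terms of the sequences, and their inverses. This set is countable and compact. The inductive limit topology on $\Gamma=\bigcup_nK^n$ is a group topology, because inductive limits of increasing sequences of compact Hausdorff spaces commute with finite products. The relations hold in this topology. Like every group topology on a countable group, it is generated by continuous homomorphisms to Polish groups. By the universal property, these are continuous for the topology inherited from $P$. So the two topologies on $\Gamma$ coincide.

Some $K^n$ is a neighbourhood of $1$ in $\Gamma$. Otherwise there would be points $g_n\in\Gamma\setminus K^n$ converging to $1$, although they form a closed set in the inductive limit. As $K^n$ is compact and $\Gamma$ is dense, $K^n$ is a countable neighbourhood of $1$ in $P$. By the Baire category theorem, $P$ is discrete.
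\end{proof}

\subsection{Hyperarithmetical groups}
We prove the two halves of Theorem~\ref{thm:hyp} separately. Lemmas~\ref{lem:marking} and~\ref{lem:recover} relativise to any oracle. Let $F_\infty$ denote the discrete free group of countably infinite rank.

\begin{lemma}\label{lem:limits}
Let $G$ be hyperarithmetical. There are a homomorphism $\pi\colon F_\infty\to G$ with dense image and a computable function $r\colon\N^3\to F_\infty$ with the following property. A homomorphism $\psi$ from $F_\infty$ to a Polish group factors continuously through $\pi$ if and only if $\lim_{m,n}\psi(r(i,m,n))=1$ for every $i$.
\end{lemma}

\begin{proof}
Take a marking $(g_i)$ that is effective relative to $0^{(\alpha)}$, for a computable ordinal $\alpha$. Let $v(m,n)$ be an $0^{(\alpha)}$-computable array of words such that, for each $n$, it lists the words of norm less than $2^{-n}$, each infinitely often.

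We unfold $v$ into iterated limits. For $\gamma>0$, the output of a halting $0^{(\gamma)}$-computation is the eventual value of a sequence of halting computations relative to lower jumps, and we can find this sequence uniformly. At a successor this is the limit lemma. At a limit, run the computation for $n$ steps, with a default output if it has not yet halted. Iterating, we obtain a computable well-founded forest whose nodes have words as values. The value of a leaf is computable. Any other node $\nu$ has children $\nu_0,\nu_1,\dots$, whose values are eventually equal to that of $\nu$. The roots $\nu(m,n)$ have the values $v(m,n)$.

Take the $g_i$ and new letters $y_\nu$ as a basis of $F_\infty$, and let $\pi$ send $y_\nu$ to the value of $\nu$. Let $r$ list the following double sequences:
\begin{itemize}
\item the constant sequence $y_\nu^{-1}w$, for each leaf $\nu$ with value $w$;
\item the sequence $y_\nu^{-1}y_{\nu_n}$, for each other node $\nu$;
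\item the sequence $y_{\nu(m,n)}$.
\end{itemize}
They tend to $1$ under $\pi$. Suppose that they tend to $1$ under $\psi$. By well-founded induction, $\psi$ identifies each $y_\nu$ with the value of $\nu$. Hence $\psi(v(m,n))\to1$. So $\psi$ is continuous for the pulled-back topology, and Fact~\ref{fact:extend} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}, first part]
Take $\pi$ and $r$ from Lemma~\ref{lem:limits}, and let $P=W(F_\infty)$. Fix a computable copy of $\N\times\Z^3$ in $\Omega_1$. Let $c\in F_\infty^\Omega$ have value $r(i,m,n)$ at $(i,m,n,k)$ for $m,n,k\ge0$, and value $1$ elsewhere. Let $s_1$ and $t_1$ be the permutations of this copy that decrease $m$ and $n$, respectively, by $1$. Add $c,s_1,t_1$ to the set $Z$ of \S\ref{sec:examples}. Theorem~\ref{thm:general} still applies and gives a finite presentation of $P$. We claim that adding the relation
\[
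\lim_{m,n\to\infty}c_{m,n}=1,\qquad\text{where }c_{m,n}=s_1^mt_1^n\,c\,t_1^{-n}s_1^{-m},
\]
gives a presentation of $W(G)$.

The map $\pi$ induces a continuous homomorphism $P\to W(G)$ with dense image, and all the relations hold in $W(G)$. A solution in $Q$ gives a continuous homomorphism $\Phi\colon P\to Q$ with $\Phi(c_{m,n})\to1$. As in~\eqref{eq:extract}, the commutator of $c_{m,n}$ with the shift of the line $\{(i,0,0)\}\times\Z$ is $r(i,m,n)$, placed in the coordinate $(i,0,0,0)$. All coordinates are conjugate. So, by Lemma~\ref{lem:limits}, the restriction of $\Phi$ to each coordinate copy of $F_\infty$ is continuous for the topology pulled back from $G$. Also, every neighbourhood of $1$ in $Q$ contains $\Phi(P_{\Omega\setminus E})$ for some finite $E$. Together, these facts show that $\Phi$ is continuous for the topology pulled back from $W(G)$. Fact~\ref{fact:extend} finishes the proof.
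\end{proof}

For the converse we use two standard facts; see~\cite{Mos,Sacks}. \emph{Selection}: if a $\Pi^1_1$ relation $R(x,n)$ satisfies $\forall x\,\exists n\,R(x,n)$, where $x$ ranges over $\N$ or $\N^{\N}$, then $n$ can be chosen as a $\Delta^1_1$ function of $x$. \emph{Boundedness}: the ordinals named by a $\Sigma^1_1$ subset of Kleene's $\mathcal O$ are bounded by a computable ordinal.

\begin{proof}[Proof of Theorem~\ref{thm:hyp}, second part]
Let $G$, and hence $W(G)$, be non-archimedean. Suppose that $W(G)$ has a finite presentation on $X$, with a transposition among the generators. Give $F(X)$ the pulled-back topology. To an equation $r=1$ attach the constant sequence of sets $L_k=\{r\}$. To a limit relation attach the sets $L_k=\{s^mt^nat^{-n}s^{-m}:m,n\ge k\}$. Computably list all conjugates of these sequences by words, as $(L_{i,k})_k$ for $i\in\N$.

A subgroup $H\le F(X)$ is open if and only if for every $i$ there is a $k$ with $L_{i,k}\subseteq H$. Necessity is clear. For sufficiency, the condition says that the action on $F(X)/H$ is a solution of the relations in the Polish group $\Sym(F(X)/H)$. By the universal property, this action is continuous. It follows that the subgroups
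\[
H_f=\Bigl\langle\,\bigcup_iL_{i,f(i)}\Bigr\rangle,\qquad f\in\N^{\N},
\]
form a neighbourhood base at $1$. Each $H_f$ is c.e.\ in $f$, uniformly. For a finite string $\lambda$, the subgroup $D_\lambda=\bigcap_{f\supset\lambda}H_f$ is $\Pi^1_1$.

We claim that for every $f$, some $D_{f\restriction k}$ is open. Suppose not, and fix a decreasing base $(O_k)$ at $1$. Choose $f_k\supset f{\restriction}k$ and $w_k\in O_k\setminus H_{f_k}$. The function $g=\sup_kf_k$ has finite values. The open subgroup $H_g$ lies in every $H_{f_k}$, so it contains no $w_k$. This is a contradiction.

If $D_\lambda$ is open, selection applied to the relation $L_{i,k}\subseteq D_\lambda$ gives a hyperarithmetical $g$ with $H_g\subseteq D_\lambda$. So for every $f$ there is a notation in $\mathcal O$ whose jump hierarchy computes some $g$ with $H_g\subseteq H_f$. This is a $\Pi^1_1$ relation between $f$ and the notation. By selection and boundedness, a single computable ordinal works for all $f$. Listing the total functions computable from that jump, and taking running maxima, we get a hyperarithmetical sequence $h_1,h_2,\dots$ for which the $H_{h_k}$ form a decreasing base at $1$.

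Put $\|w\|=\inf(\{1\}\cup\{2^{-k}:w\in H_{h_k}\})$. This extends to a compatible norm on $W(G)$. Its values on words, and a function $\delta$ as in (M2), are arithmetical in $(h_k)$. So $X$ is an effective marking relative to a hyperarithmetical oracle. By Lemmas~\ref{lem:recover} and~\ref{lem:marking}, relativised, $G$ is hyperarithmetical.
\end{proof}

For example, let $G$ be a finitely generated discrete group whose word problem is hyperarithmetical but not c.e. By (M1), $G$ has no effective marking. Hence $W(G)$ has finite presentations with a transposition among the generators, but none of them is Lipschitz.

\begin{thebibliography}{99}

\bibitem{BS} O.~Bogopolski and W.~Singhof. Generalized presentations of infinite groups, in particular of $\mathrm{Aut}(F_\omega)$. arXiv:1107.1332.

\bibitem{BR} V.~Brattka and E.~Rauzy. Effective bases and notions of effective second countability in computable analysis. arXiv:2509.20266.

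\bibitem{Brin} M.~G. Brin. Higher dimensional Thompson groups. \emph{Geom. Dedicata}, 108:163--192, 2004.

\bibitem{CV} P.~J. Cameron and A.~M. Vershik. Some isometry groups of the Urysohn space. \emph{Ann. Pure Appl. Logic}, 143:70--78, 2006.

\bibitem{CG} D.~Coppersmith and E.~Grossman. Generators for certain alternating groups with applications to cryptography. \emph{SIAM J. Appl. Math.}, 29:624--627, 1975.

\bibitem{CH} Y.~Cornulier and P.~de~la Harpe. \emph{Metric geometry of locally compact groups}. European Mathematical Society, 2016.

\bibitem{Gao} S.~Gao. \emph{Invariant descriptive set theory}. CRC Press, 2009.

\bibitem{Hal} P.~R. Halmos. \emph{Lectures on ergodic theory}. Mathematical Society of Japan, 1956.

\bibitem{Hig} G.~Higman. Subgroups of finitely presented groups. \emph{Proc. Roy. Soc. Ser. A}, 262:455--475, 1961.

\bibitem{HMN} M.~Hoyrup, A.~Melnikov, and K.~M. Ng. Computable topological presentations. \emph{J. Symb. Log.}

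\bibitem{Kh} O.~G. Kharlampovich. A finitely presented solvable group with unsolvable word problem. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 45:852--873, 1981.

\bibitem{KMN} H.~T. Koh, A.~G. Melnikov, and K.~M. Ng. Computable topological groups. arXiv:2209.04617.

\bibitem{Mat} J.~N. Mather. The vanishing of the homology of certain groups of homeomorphisms. \emph{Topology}, 10:297--298, 1971.

\bibitem{MeMo} A.~Melnikov and A.~Montalb\'an. Computable Polish group actions. \emph{J. Symb. Log.}, 83:443--460, 2018.

\bibitem{MN} A.~G. Melnikov and A.~Nies. Computably locally compact groups and their closed subgroups. arXiv:2407.19440.

\bibitem{Min} M.~L. Minsky. \emph{Computation: finite and infinite machines}. Prentice-Hall, 1967.

\bibitem{MP} S.~A. Morris and V.~Pestov. A topological generalization of the Higman--Neumann--Neumann theorem. \emph{J. Group Theory}, 1:181--187, 1998.

\bibitem{Mos} Y.~N. Moschovakis. \emph{Descriptive set theory}. American Mathematical Society, second edition, 2009.

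\bibitem{NN} B.~H. Neumann and H.~Neumann. Embedding theorems for groups. \emph{J. London Math. Soc.}, 34:465--479, 1959.

\bibitem{OS} A.~Yu. Olshanskii and M.~Sapir. Length and area functions on groups and quasi-isometric Higman embeddings. arXiv:math/9811107.

\bibitem{PZ} I.~Protasov and E.~Zelenyuk. \emph{Topologies on groups determined by sequences}. VNTL Publishers, 1999.

\bibitem{Sacks} G.~E. Sacks. \emph{Higher recursion theory}. Springer, 1990.

\bibitem{Usp} V.~V. Uspenskij. On the group of isometries of the Urysohn universal metric space. \emph{Comment. Math. Univ. Carolin.}, 31:181--182, 1990.

\end{thebibliography}

\end{document}
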